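\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Mn}{M$^\natural$}
\newcommand{\Ch}{\mathrm{Ch}}

\begin{document}

\title{Optimal stable outcomes in polynomial time for markets with rigid and flexible salaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eriksson and Karlander joined the marriage model and the assignment game in one market, for which they constructed a stable outcome and proved a lattice theorem. Fujishige and Tamura extended the existence result, by a pseudo-polynomial algorithm, to many-to-many markets with multiple units, \Mn-concave valuations and arbitrary salary bounds. We give a polynomial algorithm for this general market and extend the lattice theorem to it. Under a non-degeneracy condition that holds for almost all salary bounds, the algorithm finds the stable outcome that is best for every worker. The main tool is a polynomial algorithm for the least fixed point of an order-preserving $\ell_1$-nonexpansive map given by an oracle.

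\medskip\centerline{\bf R\'esum\'e}

Nous calculons en temps polynomial un r\'esultat stable du march\'e de Fujishige et Tamura, qui g\'en\'eralise celui d'Eriksson et Karlander. Nous \'etendons aussi le th\'eor\`eme du treillis \`a ce march\'e. Dans le cas non d\'eg\'en\'er\'e, le r\'esultat obtenu est optimal pour tous les travailleurs.
\end{abstract}

\noindent{\bf Keywords.} stable matching, bounded side payments, lattice, discrete convexity, fixed point

\section{Introduction}

In a two-sided market, a set $P$ of workers is to be matched with a set $Q$ of firms so that no worker and firm can both gain by making a new agreement. In the marriage model of Gale and Shapley (1962) the terms of each partnership are fixed. In the assignment game of Shapley and Shubik (1972) the salaries are freely negotiated.

Eriksson and Karlander (2000) let the two kinds of partnership coexist in their RiFle game. They found a stable outcome by an auction. Under a non-degeneracy condition they proved that the stable outcomes form a lattice, and sketched a proof that the auction ends at its $P$-optimal element.

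Fujishige and Tamura (2006, 2007) carried the existence theorem much further. In their market an agent may have many partners and trade many units with each, preferences are given by discrete concave valuations, and each salary is confined to an interval of its own. Two parts of the original theory have been missing at this level of generality. The first is an efficient algorithm: the bound on the running time of theirs grows with the number of units, and hence exponentially with the length of the input. The second is the lattice. Aggarwal, Muthukrishnan, P\'al and P\'al (2008) asked whether, and under what conditions, this market has worker-optimal and firm-optimal stable outcomes.

In this paper we supply both parts. We describe stable outcomes by the fixed points of a map that preserves order and does not increase $\ell_1$-distances, and we show that the extreme fixed points of every such map can be computed in polynomial time. The same fixed point theorem handles the integer choice functions of Alkan and Gale (2003). It also handles one-to-one markets with nonlinear utility for money and exponentially many salary levels. Eriksson and Karlander had noted that nonlinear utility seemed out of reach of their method.

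\section{The general model and the old ones}

We write $\|x\|$ for the $\ell_1$-norm of a vector, $\Sigma x$ for the sum of its coordinates, and $\chi_i$ for a unit vector. Inequalities, $\vee$, $\wedge$, and the positive and negative parts $x^+,x^-\ge0$ are taken coordinatewise.

\subsection{Discrete concavity}

For a vector $x$, introduce an extra index $0$ with $x_0=-\Sigma x$ and $\chi_0=0$. A function $g:\Z^n\to\R\cup\{-\infty\}$ is {\em \Mn-concave} if it has the following {\em exchange property}. Whenever $g(x)$ and $g(y)$ are finite and $x_i>y_i$, there is an index $j$ with $x_j<y_j$ and
\[
g(x)+g(y)\le g(x-\chi_i+\chi_j)+g(y+\chi_i-\chi_j).
\]
Both $i$ and $j$ may be $0$. On $\{0,1\}^n$ this is the gross substitutes condition. We use five standard facts. The first four are in Chapters 6 and 8 of Murota (2003), and the last is due to Iwata and Shigeno (2002); see also Iwata, Moriguchi and Murota (2005).

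\begin{enumerate}
\item[(M1)] A concave function of $\Sigma x$ is \Mn-concave. \Mn-concavity is preserved by direct sums, by $x\mapsto-x$, by restriction to a box, by adding a separable concave function, by supremal convolution (when bounded above), and by replacing a variable with a sum of $0/1$ variables.
\item[(M2)] A point $x$ in the domain of an \Mn-concave $g$ maximizes $g$ if and only if $g(x)\ge g(x+\chi_i-\chi_j)$ for all $i,j$, including $0$.
\item[(M3)] If $g$ is \Mn-concave with finite domain, then $\max_x(g(x)+p\cdot x)$ is a submodular function of $p\in\R^n$.
\item[(M4)] If $x$ maximizes a sum $g+h$ of two \Mn-concave functions, then for some $p\in\R^n$ it maximizes both $g(x)+p\cdot x$ and $h(x)-p\cdot x$.
\item[(M5)] Let $g,h$ be integer-valued \Mn-concave functions with domains in a given box, given by value oracles and a point of both domains. Then $g+h$ can be maximized in time polynomial in $n$ and in the logarithms of the side of the box and of the largest finite absolute value.
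\end{enumerate}

\subsection{The market of Fujishige and Tamura}

Let $E\subseteq P\times Q$ be the set of possible pairs, and $d=|E|$. Each agent $k$ has an \Mn-concave {\em valuation} $f_k$ of the numbers of units traded in the pairs containing $k$. Its domain contains $0$, is closed downwards among nonnegative vectors, and has all coordinates in $\{0,\dots,C\}$. We delete any pair in which one of the agents cannot trade even one unit. For $x\in\Z^E$ we write $f_k(x)$ for the value of $k$'s part of $x$, and put $f_P=\sum_{i\in P}f_i$ and $f_Q=\sum_{j\in Q}f_j$.

Each pair $e$ has salary bounds $l_e\le u_e$, where $l_e=-\infty$ and $u_e=+\infty$ are allowed. An {\em outcome} $(x,s)$ consists of an allocation $x$ with $f_P(x)$ and $f_Q(x)$ finite, and salaries $s\in\R^E$ with $l\le s\le u$. The {\em payoff} of worker $i$ is $f_i(x)+\sum_{e\ni i}s_ex_e$, and that of firm $j$ is $f_j(x)-\sum_{e\ni j}s_ex_e$.

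\begin{defi}
A member of the pair $e$ {\em gains from} $(e,\alpha)$ if he can raise his payoff when the salary of $e$ is changed to $\alpha$, by choosing any number of units of $e$ and possibly dropping units of other pairs. An outcome is {\em stable} if
\begin{enumerate}
\item no agent can raise his payoff just by dropping units, and
\item there are no $e$ and $\alpha\in[l_e,u_e]$ such that both members of $e$ gain from $(e,\alpha)$.
\end{enumerate}
\end{defi}

Fujishige and Tamura call this pairwise strict stability. It implies their pairwise stability, in which the blocking agents must also agree on the number of units.

\subsection{The one-to-one models}

Suppose that each agent trades at most one unit in all. If every salary interval is $\{0\}$ we have the marriage model, and if every interval is $\R$ we have the assignment game. The RiFle game uses $\{0\}$ for its rigid pairs and $\R$ for its flexible pairs.

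\subsection{Why proposals are slow}

The following kind of example is familiar from the work of Ba\"\i ou and Balinski (2002). There is no money. Workers $p_1,p_2$ supply $C+1$ and $C$ units, and firms $q_1,q_2$ demand $C$ units each. Worker $p_i$ prefers $q_i$, while $q_i$ prefers the other worker. When the workers propose, the one surplus unit starts a chain of rejections that runs $C$ times around the four agents.

Here all $C$ turns can be made at once, because they are alike. With concave valuations, a rejected unit may go somewhere else at every turn, so this shortcut is not available.

\section{Summary of results}

The following hold in every market.

\begin{enumerate}
\item A stable outcome can be found by solving $O(d^7\log^2(2dC))$ problems of the type in (M5). For integer data this takes polynomial time (Theorem \ref{th:main}).
\item Stable outcomes are represented by {\em equilibria} (Proposition \ref{pr:eq}). The equilibria that respect a fixed tie-breaking rule form a compact distributive lattice, and the algorithm finds its greatest element (Theorem \ref{th:lattice}).
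\end{enumerate}

\noindent In Section \ref{sc:nd} we define non-degeneracy and show that it holds for almost all salary bounds. It gives two more results.

\begin{enumerate}\setcounter{enumi}{2}
\item All equilibria belong to the lattice, so $P$-optimal and $Q$-optimal stable outcomes exist.
\item The algorithm finds a $P$-optimal stable outcome (Corollary \ref{co:opt}).
\end{enumerate}

\noindent Section \ref{sc:other} gives polynomial algorithms for two further models.

\subsection{A comparison with earlier work}

For the RiFle game, Hochst\"attler, Jin and Nickel (2005) gave an $O(n^4)$ algorithm, and Sotomayor (2000, 2007) studied the structure of the core further. Aggarwal et al.\ (2008) found the optimal outcome in polynomial time in one-to-one markets with salary bounds in general position. In those cases their algorithms are faster than ours.

With many units, our algorithm appears to be the first polynomial one even when there is no money, which is the model of Eguchi, Fujishige and Tamura (2003). Polynomial algorithms were known for linear preferences with quotas (Ba\"\i ou and Balinski, 2002) or with polymatroid constraints (Iwata and Yokoi, 2017). For integer choice functions, Karzanov (2025) obtains pseudo-polynomial time in general, and polynomial time under an additional ``gapless'' condition.

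Many-to-many lattice theorems are known when there is no money (Fleiner, 2003; Alkan and Gale, 2003; Murota and Yokoi, 2015), and when prices are unrestricted (see Schlegel, 2018). Ours allows any mixture of the two, and bounded salaries as well.

Fixed points of $\ell_1$-contractions can be approximated with polynomially many queries (Haslebacher, Lill, Schnider and Weber, 2025). The time bounds we know of are not polynomial in the dimension; see Chen, Li and Yannakakis (2026). Polynomial time has recently been reached for $\ell_p$ with $p$ even (Daskalakis, Farina and Zhang, 2026) and for $\ell_\infty$ (by OpenAI; see Fearnley, 2026).

The work closest to Section \ref{sc:alg} is the polynomial algorithm of Fan and Kim (2026) for the routing problem ARRIVAL. We take from it the following plan: solve a coarsened system by monotone linear steps, observe that the coarse solution shares an interval with the true one in at least one coordinate, and refine. Like them we discount the map and round at the end, as in Haslebacher (2025). Their coarsening needs the map to be an explicit sum of periodic routing rules of one variable each. We replace it by a distribution on the corners of a cell, which needs only an oracle, and we steer the refinement by multiplicative weights (see Arora, Hazan and Kale, 2012). Distributions with vanishing mean displacement, or expected fixed points, are also used by Daskalakis et al.

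\section{Stable outcomes as fixed points}

\subsection{Equilibria}

When a salary is stuck at one of its bounds, one side may have to be rationed. We record the rationing by an integer. Let $T$ be the box of all $t\in\{-C,\dots,C\}^E$ with $t_e\ge0$ if $l_e=-\infty$, and $t_e\le0$ if $u_e=+\infty$. Define the {\em caps}
\[
c^P(t)=C\one-t^-,\qquad c^Q(t)=C\one-t^+ .
\]
For a worker $i$, let $V_i(t,s)$ be his largest payoff at salaries $s$ from a bundle $y\le c^P(t)$. For a firm $j$, define $V_j(t,s)$ in the same way with $c^Q(t)$. Then $V_i$ is nondecreasing and $V_j$ is nonincreasing in $(t,s)$.

\begin{defi}
A {\em state} is a pair $(t,s)\in T\times\R^E$ with $l\le s\le u$, such that $s_e=l_e$ when $t_e<0$, and $s_e=u_e$ when $t_e>0$. It is an {\em equilibrium with allocation} $x$ if $x$ respects both caps and attains $V_k(t,s)$ for every agent $k$.
\end{defi}

The possible values of $(t_e,s_e)$ form a chain, so the states form a sublattice of $\Z^E\times\R^E$. The first part of the next result is a version of Fujishige and Tamura's characterization of stability.

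\begin{propo}\label{pr:eq}
If $(t,s)$ is an equilibrium with allocation $x$, then $(x,s)$ is stable. Every stable outcome arises in this way, after a change of the salaries of pairs with $x_e=0$. The set of equilibria is bounded.
\end{propo}

\begin{proof}
In an equilibrium nobody gains by dropping units. If $t_e\ge0$, the worker is not rationed in $e$, so he does not gain from $(e,\alpha)$ for $\alpha\le s_e$. If $t_e\le0$, the firm does not gain for $\alpha\ge s_e$. By the definition of a state, these cases cover all $\alpha\in[l_e,u_e]$.

Conversely, let $(x,s)$ be stable. Let $A_e$ and $B_e$ be the sets of $\alpha\in[l_e,u_e]$ such that the worker, respectively the firm, does not gain from $(e,\alpha)$. They are closed and cover $[l_e,u_e]$. The set $A_e$ is a lower interval, nonempty if $l_e=-\infty$, and $B_e$ is an upper interval, nonempty if $u_e=+\infty$. Neither depends on the salaries of unused pairs. We can arrange that one of the following holds:
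\[
\text{(a) } s_e\in A_e\cap B_e,\qquad
\text{(b) } s_e=l_e\in B_e,\qquad
\text{(c) } s_e=u_e\in A_e .
\]
If $x_e>0$ this is already so, since then $A_e\subseteq(-\infty,s_e]$ and $B_e\subseteq[s_e,\infty)$. If $x_e=0$, then either the two sets meet or one of them is empty, and we move $s_e$ accordingly.

Put $t_e=0$, $x_e-C$ or $C-x_e$ in cases (a), (b), (c) respectively. Then $(t,s)$ is a state. A worker's cap lets him increase $x_e$ only if $s_e\in A_e$. So no move $x+\chi_e-\chi_{e'}$ within his cap raises his payoff, and by (M2) he attains $V_i$. The same holds for the firms.

Finally, equilibrium payoffs are bounded, since $V_k\ge f_k(0)$ and their sum is $f_P(x)+f_Q(x)$. For $e=(i,j)$, either $s_e=l_e$, or $t_e\ge0$ and $f_i(\chi_e)+s_e\le V_i$. So $s_e$ is bounded above, and symmetrically below.
\end{proof}

\subsection{The map $\Gamma$}

We now eliminate the salaries. Let $\varphi(\tau)=\sum_e(u_e\tau_e^+-l_e\tau_e^-)$, with $0\cdot\infty=0$. This function is separable and convex. For $t\in T$ consider the problem
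\[
\Pi(t):\quad\text{maximize } f_P(y)+f_Q(z)-\varphi(t+z-y)
\quad\text{over } y\le c^P(t),\ z\le c^Q(t),
\]
and let $m(t)$ be its optimal value. The pair $y=z=0$ has finite value. For every pair of finite value, $\tau=t+z-y$ lies in $T$. In the variables $(y,-z)$ the problem is to maximize the sum of two \Mn-concave functions: $f_P(y)+f_Q(z)$ restricted by the caps, and $-\varphi(t+z-y)$.

\begin{lemma}\label{lm:dual}
{\em (i)} If $(x,x)$ is optimal in $\Pi(t)$, then for some $s$ the pair $(t,s)$ is an equilibrium with allocation $x$.

{\em (ii)} If $(t,s)$ is an equilibrium with allocation $x$, then $(x,x)$ is optimal in $\Pi(t)$. For every optimal $(y,z)$, the workers attain $V_i(t,s)$ at $y$, the firms attain $V_j(t,s)$ at $z$, and $y_e=z_e$ whenever $l_e<s_e<u_e$.
\end{lemma}

\begin{proof}
For any $s$, the objective equals
\[
[f_P(y)+s\cdot y]+[f_Q(z)-s\cdot z]+[s\cdot\tau-\varphi(\tau)]-s\cdot t .
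\]
A point $\tau\in T$ maximizes the third bracket over $\Z^E$ exactly when $(\tau,s)$ is a state. In (ii), the pair $(x,x)$ maximizes all three brackets, and hence so does every optimal pair. For $l_e<s_e<u_e$ this forces $\tau_e=0=t_e$.

For (i), apply (M4) in the variables $(y,-z)$. The function $\varphi(t+z-y)$ is unchanged when the same vector is added to $y$ and $z$, so the multiplier has the form $(s,s)$. Thus $(x,x)$ maximizes all three brackets.
\end{proof}

Number the pairs $1,\dots,d$ and put $\omega_e=(2C+1)^{-e}$. On $T$ the function $\omega\cdot\tau$ is injective, and $|\omega\cdot\tau|<1/2$. Define
\[
\Gamma(t)=t+z-y,
\]
where $(y,z)$ is an optimal pair of $\Pi(t)$ that maximizes $\omega\cdot(t+z-y)$. This amounts to adding $\varepsilon\,\omega\cdot\tau$ to the objective, for any sufficiently small $\varepsilon>0$. For integer data $\varepsilon=1$ will do. By Lemma \ref{lm:dual}, every fixed point of $\Gamma$ yields an equilibrium.

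\begin{propo}\label{pr:mono}
The map $\Gamma:T\to T$ is order-preserving and $\ell_1$-nonexpansive.
\end{propo}

\begin{proof}
For $a,b,w\in\Z^E$ put
\begin{align*}
\Psi(a,b,w)={}&\max\{f_P(y)+f_Q(z): y\le a,\ z\le-b,\ y-z=a+b+w\}\\
&-\varphi(-w)-\varepsilon\,\omega\cdot w .
\end{align*}
The maximum is the convolution of two functions. One is $f_P(a)+f_Q(-b)$ restricted to $w=0$. The other is $0$ on $\{a\ge0,\ b\le0,\ a+b+w=0\}$ and $-\infty$ elsewhere. So $\Psi$ is \Mn-concave by (M1).

Let $v(t)=(c^P(t),-c^Q(t))$. Since $c^P(t)-c^Q(t)=t$, the unique maximizer of $\Psi(v(t),\cdot)$ is $w=-\Gamma(t)$. Raising one coordinate of $t$ by one raises exactly one coordinate of $v(t)$ by one.

Let $t'=t+\chi_e$, and compare the points $X=(v(t),-\Gamma(t))$ and $X'=(v(t'),-\Gamma(t'))$. Suppose that $X'_i>X_i$, where $i$ is $0$ or a $w$-coordinate. The exchange property gives an index $j$ with $X'_j<X_j$. As $v(t')\ge v(t)$, this index is also $0$ or a $w$-coordinate. The exchange therefore changes only the $w$-parts of the two points, and does not lower the sum of their values. This contradicts the uniqueness of the maximizers.

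Hence $\Gamma(t')\ge\Gamma(t)$, and the case $i=0$ gives $\Sigma\Gamma(t')\le\Sigma\Gamma(t)+1$. The proposition follows by moving in unit steps.
\end{proof}

\section{A stable outcome can be found in polynomial time}\label{sc:alg}

Our first main result is the following.

\begin{theo}\label{th:main}
In every market, a stable outcome can be found with $O(d^7\log^2(2dC))$ evaluations of $\Gamma$, and a further number of operations polynomial in $d$ and $\log C$.

Suppose that the valuations are given by value oracles, and that their finite values and the finite salary bounds are integers of absolute value at most $W$. Then the total time is polynomial in $d$, $\log C$ and $\log W$, and the salaries found are integers.
\end{theo}

It rests on a theorem that does not mention markets.

\begin{theo}\label{th:fix}
Let $\Gamma$ be an order-preserving, $\ell_1$-nonexpansive map of a box in $\Z^d$ into itself, where the sides of the box are at most $N$. The least and the greatest fixed point of $\Gamma$ can be computed deterministically, with $O(d^7\log^2(2dN))$ evaluations of $\Gamma$ and further time polynomial in $d$ and $\log N$.
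\end{theo}

Both fixed points exist by Tarski's theorem. By reflecting the box, it suffices to find the least one, $x^*$. By translating the box and composing $\Gamma$ with the projection onto it, we may assume that the box is $\{0,\dots,N\}^d$.

\subsection{Passing to a contraction}

Fix the constants
\[
\gamma=\frac1{16d(d+1)N},\quad
\eta=\frac1{32(d+1)},\quad
h=\frac{\gamma^2\eta}{4d},\quad
\beta=\frac h{4d^2N},\quad
\rho=\frac d{d+1}.
\]
Extend $\Gamma$ to $[0,N]^d$ by
\[
\hat\Gamma(x)=\int_0^1\Gamma(\lfloor x+\theta\one\rfloor)\,d\theta .
\]
The integrand is a step function with at most $d+1$ steps. The extension preserves order. It is nonexpansive because $\int_0^1|\lfloor a+\theta\rfloor-\lfloor b+\theta\rfloor|\,d\theta=|a-b|$.

So $F=(1-\gamma)\hat\Gamma$ is a contraction, with a unique fixed point $x^\circ$. Its displacement $G(x)=x-F(x)$ has the following properties.

\begin{enumerate}
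\item[(G1)] For $\Delta>0$, we have $G(x+\Delta\chi_j)-G(x)=\Delta(\chi_j-p)$ for some $p\ge0$ with $\|p\|\le1-\gamma$.
\item[(G2)] $G(0)\le0$, and $G_j(x)\ge\gamma N$ if $x_j=N$.
\item[(G3)] $\gamma\|x-x^\circ\|\le\|G(x)\|\le2\|x-x^\circ\|$.
\end{enumerate}

It is enough to approximate $x^\circ$.

\begin{lemma}\label{lm:round}
Let $x\in[0,N]^d$ satisfy $\|x-x^\circ\|\le\eta$, and let $[\theta_1,\theta_2)\subseteq[0,1)$ be a longest interval on which $y(\theta)=\lfloor x+\theta\one\rfloor$ is constant. Then $y(\theta_1)=x^*$.
\end{lemma}

\begin{proof}
Put $D(\theta)=\Gamma(y(\theta))-y(\theta)$ and $H(\theta)=\int_\theta^1D$. Then
\[
\|H(0)\|=\|\hat\Gamma(x)-x\|\le2\eta+\gamma dN=\frac1{8(d+1)}=:\delta .
\]
The integer $\Gamma_i(y(\theta))$ is nondecreasing in $\theta$, and $y_i(\theta)$ rises by at most one in all. So once $D_i$ has been positive, it is never negative again. For each $\theta$, then, either $D_i\le0$ on $[0,\theta)$ or $D_i\ge0$ on $[\theta,1)$. In both cases $H_i(\theta)\ge-|H_i(0)|$.

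By nonexpansiveness $\Sigma D(\theta)$ is nonincreasing, so $\Sigma H(\theta)\le(1-\theta)\Sigma H(0)\le\delta$. Together these bounds give $-\delta\le H_i(\theta)\le2\delta$. Since $\theta_2-\theta_1\ge1/(d+1)$, we obtain $|D_i(\theta_1)|\le3\delta(d+1)<1$. Hence $y(\theta_1)$ is a fixed point of $\Gamma$.

The map $F$ sends $[0,x^*]$ into itself, so $x^\circ\le x^*$. Also $\eta+\theta_1<1$. Therefore $y(\theta_1)\le x^*$, and equality holds because $x^*$ is least.
\end{proof}

\subsection{Outline of the algorithm}

The algorithm works in rounds. In each round every axis is cut into at most $4d$ intervals, called blocks. A product of blocks is a {\em cell}. Subprocesses A and B walk upwards through the cells until they find a distribution on the corners of one cell under which $G$ has mean almost zero.

We shall see that one side of that cell then contains the corresponding coordinate of $x^\circ$. We do not know which side it is, so subprocess C doubles the weight of all of them. The blocks of the next round are cut according to the new weights.

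\subsection{The algorithm}

Divide each axis $[0,N]$ into $L=N/h$ {\em atoms} of length $h$. Initially each atom has weight 1. Let $Z_i$ be the current total weight on axis $i$, and call a run of consecutive atoms {\em light} if its weight is at most $Z_i/(2d)$.

A round begins by cutting each axis into blocks from left to right. The next block is the longest light run, or a single atom if that atom is not light. Any two consecutive blocks together weigh more than $Z_i/(2d)$, so there are fewer than $4d$ blocks on each axis.

During the round we keep a cell $\prod_i[a_i,b_i]$, a probability distribution $\mu$ on its corners, a number $\sigma\ge0$, and integers $k_1,\dots,k_d$. With $\pi_i=\mu\{x:x_i=a_i\}$, they satisfy
\begin{equation}\label{eq:inv}
\Ex_\mu G\le\sigma\one,\qquad \pi_i\le\rho^{k_i}\quad(i=1,\dots,d).
\end{equation}
We start in the lowest cell, with all the mass at $0$, and with $\sigma=0$ and all $k_i=0$. Let $\mu^j$ denote the distribution obtained from $\mu$ by setting coordinate $j$ of every point to $b_j$. Subprocesses A and B are repeated until B passes control to C.

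\subsubsection{Subprocess A}

This applies when $\pi_j\le\beta$ for some $j$. Replace $\mu$ by $\mu^j$ and $\sigma$ by $\sigma+\beta N$. Replace $[a_j,b_j]$ by the next block on axis $j$, and reset $k_j$ to $0$.

\subsubsection{Subprocess B}

This applies when all $\pi_j>\beta$. Solve the linear system
\begin{equation}\label{eq:lin}
\sum_j\lambda_j(\Ex_{\mu^j}G-\Ex_\mu G)=\sigma\one-\Ex_\mu G .
\end{equation}
If $\Sigma\lambda\le1$, pass the distribution $\nu=(1-\Sigma\lambda)\mu+\sum_j\lambda_j\mu^j$ to subprocess C.

Otherwise scale $\lambda$ to have sum 1, put $\mu'=\sum_j\lambda_j\mu^j$, and increase $k_j$ by one for some $j$ with $\lambda_j\ge1/d$. As the new $\mu$, take a vertex of the polytope of all distributions on the support of $\mu'$ that satisfy (\ref{eq:inv}).

\subsubsection{Subprocess C}

If some $x$ in the support of $\nu$ has $\|G(x)\|\le\gamma\eta$, stop and round $x$ by Lemma \ref{lm:round}, which applies by (G3). Otherwise, for each $i$ such that $[a_i,b_i]$ is light, double the weights of its atoms. Then begin a new round.

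\subsection{Correctness and running time}

\begin{lemma}\label{lm:inner}
Each round reaches subprocess C, with $\|\Ex_\nu G\|\le dh$. It does so after $O(d^5\log(2dN))$ evaluations of $G$, and in time polynomial in $d$ and $\log N$ once the blocks are known.
\end{lemma}

\begin{proof}
The invariant (\ref{eq:inv}) holds at the start by (G2). By (G1),
\begin{equation}\label{eq:col}
\Ex_{\mu^j}G-\Ex_\mu G=\pi_j(b_j-a_j)(\chi_j-p^j),\qquad p^j\ge0,\quad\|p^j\|\le1-\gamma .
\end{equation}
So subprocess A raises each coordinate of $\Ex_\mu G$ by at most $\beta N$, and it does not change $\pi_i$ for $i\ne j$. It therefore preserves (\ref{eq:inv}).

Each application of A uses up a block, so there are at most $4d^2$ applications, and always $\sigma\le4d^2\beta N=h$. The next block required by A exists. For if $b_j=N$, then (G2) gives $\Ex_{\mu^j}G_j\ge\gamma N>h$, contrary to the first part of (\ref{eq:inv}) with the updated $\sigma$.

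In subprocess B, let $R$ be the matrix with columns $p^j$. By (\ref{eq:col}), the matrix of the system (\ref{eq:lin}) is $I-R$ times a positive diagonal matrix. Since $(I-R)^{-1}=\sum_nR^n\ge0$ and the right side of (\ref{eq:lin}) is nonnegative, there is a unique solution, and $\lambda\ge0$.

If $\Sigma\lambda\le1$, then $\nu$ is a distribution with $\Ex_\nu G=\sigma\one$, as required. Otherwise $\Ex_{\mu'}G$ lies on the segment from $\Ex_\mu G$ to $\sigma\one$. Under $\mu'$, each $\pi_i$ is multiplied by $1-\lambda_i$, where $\lambda$ is the scaled vector. For the chosen index $j$ this factor is at most $1-1/d\le\rho$. So $\mu'$ satisfies (\ref{eq:inv}) with the new $k_j$, and the polytope is nonempty.

Subprocess B is applied only when $\rho^{k_j}>\beta$ for all $j$. So $k_j$ is increased only $O(d\log(1/\beta))$ times for each block of axis $j$, and B is applied $O(d^3\log(2dN))$ times in the round.

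A vertex of the polytope has at most $2d+1$ points in its support, so each application of B needs $O(d^2)$ values of $G$. These values are multiples of $\gamma h$, of absolute value at most $N$. The numbers $\sigma$ and $\rho^{k_i}$ also have polynomial length. Hence the length of the vertex has a polynomial bound that does not depend on earlier steps. Subprocess A only adds probabilities together, and the linear system and the vertex are computed in polynomial time.
\end{proof}

\begin{lemma}\label{lm:hit}
If subprocess C does not stop, then $a_i<x^\circ_i<b_i$ for some $i$ such that $[a_i,b_i]$ is light.
\end{lemma}

\begin{proof}
Suppose there is no such $i$. Put $\zeta_i=1$ if $x^\circ_i\le a_i$, put $\zeta_i=-1$ if $x^\circ_i\ge b_i$, and put $\zeta_i=0$ otherwise. In the last case the block is a single atom. Hence every corner $x$ of the cell satisfies $\zeta\cdot(x-x^\circ)\ge\|x-x^\circ\|-dh$, and so
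\[
\zeta\cdot G(x)=\zeta\cdot(x-x^\circ)-\zeta\cdot(F(x)-F(x^\circ))\ge\gamma\|x-x^\circ\|-dh .
\]
The vector $\zeta$ is the same for all corners. Taking expectations and using Lemma \ref{lm:inner}, we get $\gamma\,\Ex_\nu\|x-x^\circ\|\le2dh$. By (G3), some $x$ in the support of $\nu$ has $\|G(x)\|\le4dh/\gamma=\gamma\eta$, so subprocess C stops.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fix}]
On each axis $i$, fix an atom containing $x^\circ_i$, and let $w_i$ be its weight. Consider $\Phi=\prod_i(w_i/Z_i)$. It starts at $L^{-d}$ and never exceeds 1.

In a round that does not stop, some $w_i$ is doubled by Lemma \ref{lm:hit}, and no $w_i$ decreases. Each $Z_i$ grows by a factor of at most $1+1/(2d)$. So $\Phi$ grows by a factor of at least $2/\sqrt{\mathrm e}>6/5$, and there are $O(d\log L)=O(d\log(2dN))$ rounds.

After $n$ rounds, the weights on an axis form a step function with at most $2n+1$ steps and values at most $2^n$. The blocks can therefore be computed in polynomial time. Each value of $G$ costs at most $d+1$ values of $\Gamma$, and Lemma \ref{lm:inner} gives the stated bounds.
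\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{pr:mono} and Theorem \ref{th:fix} with $N=2C$, we can compute the greatest fixed point $t^*$ of the map $\Gamma$ of the market. With it we get an optimal pair $(x,x)$ of $\Pi(t^*)$.

By Lemma \ref{lm:dual} and (M2), the pair $(t^*,s)$ is an equilibrium exactly when it is a state and
\[
s_e-s_{e'}\le f_P(x)-f_P(x+\chi_e-\chi_{e'}),\qquad
s_{e'}-s_e\le f_Q(x)-f_Q(x+\chi_e-\chi_{e'}).
\]
Here $e,e'$ range over $E\cup\{0\}$ with $s_0=0$, and each inequality is imposed only if the move respects the cap of its side. This is a system of difference constraints. It is solvable by Lemma \ref{lm:dual} and bounded by Proposition \ref{pr:eq}. A shortest path computation gives its greatest solution $s^*$, which is integral for integer data. The outcome $(x,s^*)$ is stable by Proposition \ref{pr:eq}.

For integer data, add $\omega\cdot\tau$ to the objective of $\Pi(t)$ and multiply by $(2C+1)^d$. Then (M5) evaluates $\Gamma$ in polynomial time.
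\end{proof}

\section{The lattice and a non-degeneracy condition}\label{sc:nd}

\subsection{The need for a condition}

Suppose that two workers want the only job of a firm, at a fixed salary, and that the firm values them equally. Either of them can be hired in a stable outcome, so no stable outcome is best for both. Our condition excludes ties of this kind, including ties that are passed along through freely negotiated salaries.

\begin{defi}
A {\em tie} at a stable outcome $(x,s)$ is a pair of vectors $y\ne z$ in $\Z^E$ with the following properties. At salaries $s$, every worker has the same payoff from $y$ as from $x$, and every firm has the same payoff from $z$ as from $x$. Moreover $y_e=z_e$ whenever $l_e<s_e<u_e$. The market is {\em non-degenerate} if no stable outcome has a tie.
\end{defi}

This takes the place of the condition of Eriksson and Karlander. It holds in the marriage model if preferences are strict, staying single included. It holds in every assignment game.

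\begin{propo}
Fix any market, and translate each interval $[l_e,u_e]$ by $\xi_e$. The resulting market is non-degenerate for all $\xi\in\R^E$ outside finitely many hyperplanes.
\end{propo}

\begin{proof}
Adding the equalities of a tie gives
\[
f_P(y)+f_Q(z)+s\cdot(y-z)=f_P(x)+f_Q(x).
\]
Whenever $y_e\ne z_e$, the salary $s_e$ is $l_e+\xi_e$ or $u_e+\xi_e$. So $\xi\cdot(y-z)$ takes one of finitely many values, and there are finitely many possible vectors $y-z\ne0$.
\end{proof}

\subsection{The lattice of equilibria}

Call an equilibrium $(t,s)$ {\em regular} if $\Gamma(t)=t$, that is, if it respects the tie-breaking rule in the definition of $\Gamma$. Our second main result needs no hypothesis.

\begin{theo}\label{th:lattice}
In every market, the regular equilibria form a nonempty compact sublattice of $\Z^E\times\R^E$. For any two of them, $A$ and $B$, and every agent $k$,
\begin{equation}\label{eq:mod}
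V_k(A\vee B)+V_k(A\wedge B)=V_k(A)+V_k(B).
\end{equation}
The greatest element of the lattice is the equilibrium $(t^*,s^*)$ found by the algorithm.
\end{theo}

We need two lemmas. The first assertion of the next one goes back to Fleiner (2003).

\begin{lemma}\label{lm:super}
If $t$ and $t'$ are fixed points of $\Gamma$, then so are $t\vee t'$ and $t\wedge t'$, and
\[
m(t)+m(t')\le m(t\vee t')+m(t\wedge t').
\]
\end{lemma}

\begin{proof}
We have $\Gamma(t\vee t')\ge t\vee t'$ and $\|\Gamma(t\vee t')-t\|\le\|t\vee t'-t\|$. So $t\vee t'$ is fixed, and the meet is treated in the same way. Note also that $\Gamma$ maps the interval between two comparable fixed points into itself. It preserves coordinate sums there, by nonexpansiveness applied at both ends.

Let $S=\{e:t_e>t'_e\}$ and $S'=\{e:t_e<t'_e\}$, and let $t\wedge t'\le r\le t\vee t'$. The points $r\wedge t$ and $r\vee t'$ agree with $r$ on $S$. They lie in the intervals $[t\wedge t',t]$ and $[t',t\vee t']$, in which only the coordinates in $S$ vary. So the images of both points have sum $\sum_{e\in S}r_e$ over $S$. As $r$ lies between the two points,
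\[
\sum_{e\in S}\Gamma_e(r)=\sum_{e\in S}r_e,
\]
and likewise for $S'$.

Now take $e\in S$ and $e'\in S'$ with $r+\chi_e+\chi_{e'}\le t\vee t'$, and put $\tau=\Gamma(r)$. By the above and Proposition \ref{pr:mono}, $\Gamma(r+\chi_e)=\tau+\chi_g$ and $\Gamma(r+\chi_{e'})=\tau+\chi_{g'}$ for some $g\in S$ and $g'\in S'$. Apply the exchange property of $\Psi$ to
\[
X=(v(r+\chi_e),-\tau-\chi_g),\qquad X'=(v(r+\chi_{e'}),-\tau-\chi_{g'})
\]
at the $w$-coordinate $g'$, where $X$ is the larger. There are two indices at which $X$ is smaller: the $w$-coordinate $g$, and the $v$-coordinate raised by $e'$. The first is excluded by the uniqueness of the maximizers. The second turns the $v$-parts into $v(r+\chi_e+\chi_{e'})$ and $v(r)$. Letting $\varepsilon$ tend to $0$, we obtain
\[
m(r+\chi_e)+m(r+\chi_{e'})\le m(r+\chi_e+\chi_{e'})+m(r).
\]
Choose increasing paths of unit steps from $t\wedge t'$ to $t$ and to $t'$. Summing the last inequality over the grid spanned by the two paths proves the lemma.
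\end{proof}

\begin{lemma}\label{lm:sub}
For any states $A,B$ and any agent $k$,
\[
V_k(A\vee B)+V_k(A\wedge B)\le V_k(A)+V_k(B).
\]
\end{lemma}

\begin{proof}
Split each pair $e$ into $C$ unit copies; by (M1) the valuation remains \Mn-concave. For a worker, represent a state by giving the first $c^P_e(t)$ copies the salary $s_e$, and the other copies a prohibitively low salary. For a firm, use $c^Q_e(t)$ and a prohibitively high salary. On the four states concerned, $V_k$ is then the largest payoff without caps. The salaries of the copies are nondecreasing along the chain of values of $(t_e,s_e)$, so the representation preserves joins and meets. Now apply (M3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lattice}]
For a state $(t,s)$, put $U(t,s)=\sum_kV_k(t,s)-\varphi(t)$. Let $t$ be a fixed point, and let $(x,x)$ be optimal in $\Pi(t)$. Then
\[
U(t,s)\ge f_P(x)+f_Q(x)-\varphi(t)=m(t),
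\]
and by Lemma \ref{lm:dual} equality holds exactly when $(t,s)$ is an equilibrium.

Let $A=(t,s)$ and $B=(t',s')$ be regular equilibria. By the two lemmas and the separability of $\varphi$,
\begin{align*}
m(t)+m(t')=U(A)+U(B)&\ge U(A\vee B)+U(A\wedge B)\\
&\ge m(t\vee t')+m(t\wedge t')\ge m(t)+m(t').
\end{align*}
So equality holds throughout. The second inequality, being tight, shows that $A\vee B$ and $A\wedge B$ are equilibria, and they are regular by Lemma \ref{lm:super}. The first, being tight, gives (\ref{eq:mod}).

The set of regular equilibria is closed, since $T$ is finite and $U$ is continuous in $s$. It is bounded by Proposition \ref{pr:eq}, and it contains $(t^*,s^*)$. If $(t,s)$ is any regular equilibrium, then $t\le t^*$, so $(t^*,s\vee s^*)$ is an equilibrium. The choice of $s^*$ now gives $s\le s^*$.
\end{proof}

\subsection{The outcome found by the algorithm}

\begin{coro}\label{co:opt}
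In a non-degenerate market, all equilibria are regular. The algorithm then finds a stable outcome that gives every worker his highest, and every firm its lowest, stable payoff. By symmetry, a $Q$-optimal stable outcome exists and can be found in the same way.
\end{coro}

\begin{proof}
Let $(t,s)$ be an equilibrium with allocation $x$. By Lemma \ref{lm:dual}(ii), an optimal pair $(y,z)$ of $\Pi(t)$ with $y\ne z$ would be a tie at the stable outcome $(x,s)$. Hence $\Gamma(t)=t$. By Proposition \ref{pr:eq}, the stable payoff vectors are exactly the vectors $(V_k(t,s))_k$ at equilibria. The claim follows from Theorem \ref{th:lattice} and the monotonicity of the $V_k$.
\end{proof}

{\bf Remark.} In a one-to-one market, a worker takes the best single offer, so $V_i(A\vee B)=\max(V_i(A),V_i(B))$. For a firm, $V_j(A\wedge B)=\max(V_j(A),V_j(B))$. By (\ref{eq:mod}), the opposite operations give the minima. So we recover the lattice operations on payoffs used by Eriksson and Karlander.

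\section{Other kinds of preferences}\label{sc:other}

Theorem \ref{th:fix} does not depend on valuations or on linearity in money. We give two applications. The maps are the usual deferred acceptance operators; the running time is what is new.

\subsection{Integer choice functions}

Let $c\in\Z^E_+$ be a vector of capacities. In the integer model of Alkan and Gale (2003), each agent has a choice function, given by an oracle. Together these define maps $\Ch_P$ and $\Ch_Q$ on the integer box $[0,c]$. Each of the two satisfies $0\le\Ch(z)\le z$ and, for $z'\le z$,
\[
\Ch(z)\le z'\Rightarrow\Ch(z')=\Ch(z),\qquad
\Ch(z)\wedge z'\le\Ch(z'),\qquad
\Sigma\Ch(z')\le\Sigma\Ch(z).
\]
These axioms are called consistency, persistence and size monotonicity. An allocation $x$ is stable if $\Ch_P(x)=\Ch_Q(x)=x$ and, for each $e$ with $x_e<c_e$, at least one side has $\Ch(x+\chi_e)=x$. It is $P$-optimal if moreover $\Ch_P(x\vee x')=x$ for all stable $x'$.

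\begin{coro}
The $P$-optimal stable allocation can be found in time polynomial in $d$ and $\log\max_ec_e$.
\end{coro}

\begin{proof}
Persistence gives $\Ch(z+\chi_e)\le\Ch(z)+\chi_e$, so the rejection map $R(z)=z-\Ch(z)$ preserves order. It is nonexpansive by size monotonicity. Hence Theorem \ref{th:fix} applies to $\Gamma(t)=c-R_Q(c-R_P(t))$.

A point $t$ is fixed exactly when $x=\Ch_P(t)$ satisfies $\Ch_Q(c-t+x)=x$. If $x_e<c_e$, then $x+\chi_e$ lies below $t$ or below $c-t+x$. So $x$ is stable by consistency.

Conversely, let $x'$ be stable. Put $t'_e=c_e$ if $x'_e<c_e$ and $\Ch_P(x'+\chi_e)=x'$, and put $t'_e=x'_e$ otherwise. Persistence gives $\Ch_P(t')\le x'$, and then consistency gives $\Ch_P(t')=x'$. In the same way $\Ch_Q(c-t'+x')=x'$, so $t'$ is fixed. If $t$ is the greatest fixed point, then $x\le x\vee x'\le t$, and so $\Ch_P(x\vee x')=x$.
\end{proof}

\subsection{Utility functions}

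Consider a one-to-one market in which each pair can sign one of the contracts $1,\dots,N$. Within a pair, the worker prefers higher numbers and the firm prefers lower numbers. Apart from this, each agent has an arbitrary strict order on all his contracts and staying single, given by a comparison oracle. A matching is stable if nobody prefers staying single and no contract is preferred by both its parties.

\begin{coro}
The $P$-optimal stable matching can be found in time polynomial in $d$ and $\log N$.
\end{coro}

\begin{proof}
Let $t\in\{0,\dots,N\}^E$. Each worker chooses the best of staying single and the contracts $t_e>0$ in his pairs. Let $y$ be the indicator vector of the chosen pairs, and put $r=t-y$. Each firm then chooses the best of staying single and the contracts $r_e+1\le N$ in its pairs, which gives an indicator vector $z$. Put $\Gamma(t)=r+z$. In each of the two steps, raising one coordinate by one lowers no coordinate of the result and raises at most one, by one. So Theorem \ref{th:fix} applies.

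At a fixed point $y=z$, and this matching with the contracts $t_e$ is stable. Indeed, the worker does not prefer any contract $k\le t_e$, and the firm does not prefer any contract $k>t_e$.

Conversely, given a stable matching, let $t_e$ be the largest contract of $e$ that the worker does not strictly prefer to his present situation, or $0$ if there is none. Then $t$ is a fixed point that yields this matching. The workers' choices improve as $t$ grows, so the greatest fixed point is $P$-optimal.
\end{proof}

\section{Concluding remarks}

The stable outcome, the lattice and the optimality of the computed outcome, which Eriksson and Karlander obtained for the RiFle game, all extend to the market of Fujishige and Tamura, and the computation takes polynomial time. The mixed market turns out to be polynomially reducible to the optimization problem behind the purely flexible one.

Our algorithm is not strongly polynomial. The number of evaluations of $\Gamma$ is independent of the valuations, which may be arbitrary reals, but it depends on $\log C$, and our bound for a single evaluation assumes integer data. We have made no attempt to lower the exponent 7. We also use size monotonicity in an essential way, through the nonexpansiveness of $\Gamma$, and the method says nothing about choice functions that are only persistent and consistent.

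\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item G. Aggarwal, S. Muthukrishnan, D. P\'al and M. P\'al (2008). General auction mechanism for search advertising. arXiv:0807.1297.
\item A. Alkan and D. Gale (2003). Stable schedule matching under revealed preference. {\em J. Econom. Theory} 112, 289--306.
\item S. Arora, E. Hazan and S. Kale (2012). The multiplicative weights update method: a meta-algorithm and applications. {\em Theory Comput.} 8.
\item M. Ba\"\i ou and M. Balinski (2002). The stable allocation (or ordinal transportation) problem. {\em Math. Oper. Res.} 27.
\item X. Chen, Y. Li and M. Yannakakis (2026). Quadratic speedup for computing contraction fixed points. arXiv:2602.10296.
\item C. Daskalakis, G. Farina and B. H. Zhang (2026). Polynomial-time computation of $\ell_p$-contraction fixed points for even $p$. arXiv:2607.23863.
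\item A. Eguchi, S. Fujishige and A. Tamura (2003). A generalized Gale--Shapley algorithm for a discrete-concave stable-marriage model. {\em ISAAC 2003}, LNCS 2906, 495--504.
\item K. Eriksson and J. Karlander (2000). Stable matching in a common generalization of the marriage and assignment models. {\em Discrete Math.} 217; arXiv:math/9801096.
\item C. Fan and J. Kim (2026). A polynomial-time algorithm for ARRIVAL. arXiv:2611.33785.
\item J. Fearnley (2026). How OpenAI solved the $L_\infty$-norm contraction problem in polynomial time. arXiv:2612.02217.
\item T. Fleiner (2003). A fixed-point approach to stable matchings and some applications. {\em Math. Oper. Res.} 28.
\item S. Fujishige and A. Tamura (2006). A general two-sided matching market with discrete concave utility functions. {\em Discrete Appl. Math.} 154, 950--970.
\item S. Fujishige and A. Tamura (2007). A two-sided discrete-concave market with possibly bounded side payments: an approach by discrete convex analysis. {\em Math. Oper. Res.} 32.
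\item D. Gale and L. S. Shapley (1962). College admissions and the stability of marriage. {\em Amer. Math. Monthly} 69, 9--15.
\item S. Haslebacher (2025). ARRIVAL: recursive framework and $\ell_1$-contraction. {\em ICALP 2025}.
\item S. Haslebacher, J. Lill, P. Schnider and S. Weber (2025). Query-efficient fixpoints of $\ell_p$-contractions. {\em FOCS 2025}.
\item W. Hochst\"attler, H. Jin and R. Nickel (2005). The Hungarian method in a mixed matching market. Report feu-dmo004.05, FernUniversit\"at in Hagen.
\item S. Iwata, S. Moriguchi and K. Murota (2005). A capacity scaling algorithm for M-convex submodular flow. {\em Math. Program.} 103, 181--202.
\item S. Iwata and M. Shigeno (2002). Conjugate scaling algorithm for Fenchel-type duality in discrete convex optimization. {\em SIAM J. Optim.} 13.
\item S. Iwata and Y. Yokoi (2017). Finding a stable allocation in polymatroid intersection. Report METR 2017-02, University of Tokyo.
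\item A. V. Karzanov (2025). A poset representation for stable contracts in a two-sided market generated by integer choice functions. arXiv:2512.05942.
\item K. Murota (2003). {\em Discrete Convex Analysis}. SIAM.
\item K. Murota and Y. Yokoi (2015). On the lattice structure of stable allocations in a two-sided discrete-concave market. {\em Math. Oper. Res.} 40.
\item J. C. Schlegel (2018). The structure of equilibria in trading networks with frictions. arXiv:1808.07924.
\item L. S. Shapley and M. Shubik (1972). The assignment game I: the core. {\em Internat. J. Game Theory} 1, 111--130.
\item M. Sotomayor (2000). Existence of stable outcomes and the lattice property for a unified matching market. {\em Math. Social Sci.} 39.
\item M. Sotomayor (2007). Core structure and comparative statics in a hybrid matching market. {\em Games Econom. Behav.} 60, 357--380.
\end{list}

\end{document}
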